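# Sharp Bounds on the Functional Form of Regge Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the square-root Regge trajectory, so far used as an ansatz, is extremal among terminating trajectories allowed by analyticity and positivity, and we find the best possible bound on the error of the masses it predicts. We also show that the factorization of planar diagrams selects the exponent 1/2 within the usual family of nonlinear trajectories.

## 1 Introduction

Mesons of a given flavor content fall on Regge trajectories $J=\alpha(t)$, $t=M^2$, which are nearly straight over the measured range. The same functions govern exchange reactions at $t<0$, so their form matters for both spectroscopy and scattering. A trajectory with a threshold cannot be exactly straight. Dual amplitudes with Mandelstam analyticity [1] require its real part to be bounded, and general arguments point to a square-root asymptotic behavior [2].

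Brisudová, Burakovsky and Goldman (BBG) [3] considered the family

$$\alpha(t)=\alpha(0)+\gamma\left[T^\nu-(T-t)^\nu\right],\qquad 0\le\nu\le\tfrac12, \tag{1}$$

where $\nu=0$ stands for the logarithm obtained at fixed $\gamma\nu$. They adopted $\nu=1/2$, fixed $\gamma$ from three points on the $\rho$ trajectory, and found good agreement with the meson spectrum. The exponent was a choice, however, and the accuracy of the square root was judged by comparing it with the logarithm. They conjectured that the fitted threshold is insensitive to the form, and regarded the maximal spin as undetermined by the fit.

Later work has estimated the systematic error by the same comparison [4], or included widths through a chosen parametrization of ${\rm Im}\,\alpha$ [5, 6]. Form-independent results have recently been obtained for meromorphic amplitudes. These are the bound $M_{J+1}\le 2M_J-M_{J-1}$ [7, 8] and a set of Nevanlinna–Pick inequalities in complex spin [8]. They concern infinite towers of states without thresholds, and so do not address termination.

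In this paper we dispense with the ansatz. Take three states of spins $J_0<J_1<J_2$ on a trajectory, and let

$$M_*^2(J)=T_*-\frac{(N_*-J)^2}{\gamma_*^2}$$

be the square-root trajectory through them, with threshold $T_*$ and terminal spin $N_*$. Our main result is that every higher state below the true threshold satisfies

$$0\;\le\;M_J^2-M_*^2(J)\;\le\;\frac{(J-J_0)(J-J_1)(J-J_2)}{\gamma_*^2\,(2N_*+J-J_0-J_1-J_2)}. \tag{2}$$

The upper bound needs only analyticity and positivity. The lower bound holds if the real part of the trajectory stops rising at threshold, as it does for all of (1). Neither can be improved.

In Section 2 we find the general form of a trajectory, derive (2), and determine all thresholds and terminal spins compatible with three states. In Section 3 we extend the additivity of intercepts and inverse slopes to the whole trajectory, which fixes $\nu$. Section 4 applies the bounds to meson masses, and Section 5 contains our conclusions. Technical steps are in two appendices.

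The tools are classical: Herglotz functions [9, 10], the moment problem [11] and large deviations [12]. To our knowledge, the resulting statements about Regge trajectories are new.

## 2 Analytic trajectories

We use three conditions, and say each time which are needed.

**(A)** $\alpha(t)$ is nonconstant, analytic in the plane cut along $[T,\infty)$ with $T>0$, and real for $t<T$. It has ${\rm Im}\,\alpha\ge0$ for ${\rm Im}\,t>0$.

**(B)** ${\rm Re}\,\alpha(t)\le N$ on the whole physical sheet.

**(C)** The trajectory is regular, in the sense defined below. On the part of the cut where ${\rm Im}\,\alpha>0$, its real part is nonincreasing and does not exceed $\alpha(T^-)$.

We call a trajectory *regular* if, for some $\epsilon>0$, it is $O(|t|^{1-\epsilon})$ at infinity and is continuous up to the cut except at finitely many points $s_i$, where it is $O(|t-s_i|^{\epsilon-1/2})$.

Condition (A) is the usual analyticity and positivity assumption. Condition (B) says that $s^{\alpha(t)}$ is polynomially bounded uniformly in $t$. All trajectories (1) satisfy (A) and (C), and those with $\nu>0$ satisfy (B). As in [3], the states lie below $T$ and have zero width. This is relaxed in Section 2.4.

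### 2.1 General form

Under (A) and (B), $N-\alpha$ maps the upper half-plane into the fourth quadrant. Therefore $-(N-\alpha)^2$ also satisfies (A). We show in Appendix A that, as a consequence, the trajectories obeying (A) and (B) are exactly the nonconstant functions

$$\alpha(t)=N-\gamma(t)\sqrt{T-t},\qquad \gamma^2(t)=\int_0^1\frac{d\rho(z)}{1-zt/T}, \tag{3}$$

with $\rho$ a finite positive measure. The square-root trajectory is the case of constant $\gamma(t)$.

This gives a complete test for any number of states $(t_k,J_k)$, $k=0,\dots,n$, with distinct $t_k<T$ and distinct $J_k<N$. Put $\tau_k=t_k/T$ and

$$c_m=\sum_{k=0}^n\frac{\tau_k^{\,n-m}}{\prod_{l\ne k}(\tau_k-\tau_l)}\,\frac{(N-J_k)^2}{T-t_k},\qquad m=0,\dots,n. \tag{4}$$

The states lie on a trajectory obeying (A) and (B) if and only if the following matrices are positive semidefinite, with indices running from zero:

- for $n=2p$, the matrices $(c_{a+b})_{a,b\le p}$ and $(c_{a+b+1}-c_{a+b+2})_{a,b\le p-1}$;
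- for $n=2p+1$, the matrices $(c_{a+b+1})_{a,b\le p}$ and $(c_{a+b}-c_{a+b+1})_{a,b\le p}$.

### 2.2 The square-root fit and its error

Let $t_0<t_1<t_2<T$ and $J_k=\alpha(t_k)$. Square brackets denote divided differences, $f[t_0,\dots,t_k]=\sum_i f(t_i)/\prod_{j\ne i}(t_i-t_j)$. We write

$$\Pi(t)=(t-t_0)(t-t_1)(t-t_2),\qquad \kappa=\alpha[t_0,t_1,t_2].$$

Under (A), $\kappa>0$ unless the trajectory is linear, a case we exclude.

A square root with terminal spin $N$ passes through the three points only if the values $(N-J_k)^2$ depend linearly on $t_k$. Since

$$(N-\alpha)^2[t_0,t_1,t_2]=2\kappa\,(N_*-N),\qquad N_*\equiv\frac{\alpha^2[t_0,t_1,t_2]}{2\kappa}, \tag{5}$$

this happens only for $N=N_*$. The resulting line, $\gamma_*^2(T_*-t)$, defines the other two parameters. We assume $N_*>J_2$, so that the fit reaches the third state.

Newton's interpolation formula gives the exact relation

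$$(N_*-\alpha(t))^2=\gamma_*^2(T_*-t)+R(t),\qquad R(t)=\Pi(t)\,(N_*-\alpha)^2[t_0,t_1,t_2,t]. \tag{6}$$

In terms of masses it reads $M_J^2-M_*^2(J)=R(M_J^2)/\gamma_*^2$.

For a regular trajectory obeying (A), Cauchy's theorem applies to both $\alpha$ and $\alpha^2$. Each of the divided differences above is then an integral of the form

$$f[t_0,\dots,t_k]=\frac1\pi\int_T^\infty\frac{{\rm Im}\,f(s)\,ds}{\prod_i(s-t_i)}.$$

In particular,

$$\langle F\rangle=\frac1{\pi\kappa}\int_T^\infty\frac{{\rm Im}\,\alpha(s)}{\Pi(s)}\,F(s)\,ds \tag{7}$$

is an average with positive, normalized weight. Using ${\rm Im}\,\alpha^2=2\,{\rm Re}\,\alpha\,{\rm Im}\,\alpha$ in (5) and (6), we obtain the sum rules

$$N_*=\langle{\rm Re}\,\alpha\rangle,\qquad R(t)=2\kappa\,\Pi(t)\left\langle\frac{{\rm Re}\,\alpha(s)-N_*}{s-t}\right\rangle. \tag{8}$$

Thus the fitted terminal spin is the mean of the true real part along the cut. The square-root fit replaces ${\rm Re}\,\alpha$ by that mean, and its error is the covariance of ${\rm Re}\,\alpha$ with $1/(s-t)$.

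Each of our three conditions restricts this error.

i) *Condition (A) alone.* The upper bound in (2) holds. The threshold obeys

$$T\le T_\infty\equiv t_0+\frac{(2N_*-J_0-J_1)(2N_*-J_0-J_2)}{\gamma_*^2}. \tag{9}$$

If $Q(t)$ is the quadratic polynomial through the three points, then for $t_2<t<T$

$$Q(t)+\frac{\kappa\,\Pi(t)}{T_\infty-t}\;\le\;\alpha(t)\;\le\;Q(t)+\frac{\kappa\,\Pi(t)}{T-t}. \tag{10}$$

ii) *Conditions (A) and (B).* For all $t<T$, including the scattering region,

$$N\ge N_*,\qquad |R(t)|\le\frac{2\kappa\,(N-N_*)\,|\Pi(t)|}{T-t}. \tag{11}$$

The equality $N=N_*$ holds only for the square root. It is therefore the unique trajectory through the three points with the lowest ceiling on spin.

iii) *Conditions (A) and (C).* The lower bound in (2) holds, and

$$\alpha(T^-)\ge N_*,\qquad T_*\le T\le T_\infty<t_0+4(T_*-t_0). \tag{12}$$

Statements i) and ii) are proved in Appendix A. For iii), note that the covariance of two nonincreasing functions is nonnegative. Hence (8) gives $R\ge0$ for $t_2<t<T$, which is the lower bound in (2). The first sum rule gives $N_*\le\alpha(T^-)$. The trajectory therefore reaches $N_*$ at some $t'\le T$, and (6) gives $t'\ge T_*$. The last inequality in (12) follows from (9) and $T_*-t_0=(N_*-J_0)^2/\gamma_*^2$.

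In this class, then, the square root has the lowest terminal spin, the lowest threshold and the lowest excited masses. It attains the lower limits in (2) and (12). The upper limit in (2), and $T=T_\infty$, are approached by trajectories of the same class (Appendix A).

For equally spaced spins, let $d_1,d_2,d_3$ be successive differences of squared masses. Then (2) becomes

$$0\le d_3-(2d_2-d_1)\le\frac{3(d_1-d_2)^2}{3d_1-d_2}. \tag{13}$$

The error of the square root is of second order in the nonlinearity $d_1-d_2$, whatever the true form.

### 2.3 Allowed thresholds and terminal spins

For three states the problem defined by (A) and (B) can be solved in closed form. Let $h_N(t)$ be the straight line with the values

$$h_N(t_k)=\frac{t_k-t_0}{(J_k-J_0)(2N-J_0-J_k)},\qquad k=1,2,$$

and define

$$g_+(t)=(N-J_0)^2-\frac{t-t_0}{h_N(t)}. \tag{14}$$

Let $T_N$ be the zero of $g_+$. A trajectory through the three states exists if and only if

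$$N\ge N_*,\qquad t_2<T\le T_N. \tag{15}$$

The boundary $T_N$ runs from $T_*$ at $N=N_*$ to $T_\infty$ as $N\to\infty$.

Now let $g_-(t)=(T-t)\,m(t)$, where $m$ is the fractional-linear function with $m(t_k)=(N-J_k)^2/(T-t_k)$. Every such trajectory satisfies

$$N-\sqrt{g_+(t)}\;\le\;\alpha(t)\;\le\;N-\sqrt{g_-(t)},\qquad t_2<t<T, \tag{16}$$

and the inequalities are reversed where $\Pi(t)<0$. Both sides of (16) are themselves allowed trajectories through the three states, so the bounds are optimal. The proofs are in Appendix A.

### 2.4 Finite widths

The first sum rule in (8) survives when the cut begins below the states. Let $\alpha$ be regular, obey (A), and be Hölder continuous near the points $t_k$, which are now defined by ${\rm Re}\,\alpha(t_k)=J_k$. For $S>\max(t_2,T)$, define

$$K_S[f]=({\rm Re}\,f)[t_0,t_1,t_2]-\frac1\pi\,{\rm P}\!\!\int_T^S\frac{{\rm Im}\,f(s)}{\Pi(s)}\,ds. \tag{17}$$

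Cauchy's theorem gives $K_S[f]=\pi^{-1}\int_S^\infty{\rm Im}\,f\,ds/\Pi$ for $f=\alpha$ and $f=\alpha^2$. Provided ${\rm Im}\,\alpha$ does not vanish identically above $S$,

$$\frac{K_S[\alpha^2]}{2K_S[\alpha]}=\frac{\int_S^\infty{\rm Re}\,\alpha\;{\rm Im}\,\alpha\;ds/\Pi}{\int_S^\infty{\rm Im}\,\alpha\;ds/\Pi}\;\le\;\sup_{s>S}{\rm Re}\,\alpha(s). \tag{18}$$

The left side involves the trajectory only below $S$. It bounds from below the spin that must be reached above $S$.

## 3 Flavor dependence

BBG relate different flavors through the additivity of intercepts and of inverse slopes at $t=0$ (see also [13]). For linear trajectories, Kaidalov [14] derived both relations from the factorization of planar diagrams in impact parameter. Here we impose the same factorization on nonlinear trajectories.

### 3.1 Additivity along the whole trajectory

We assume (A) and that $\alpha'(t)\to\infty$ as $t\to T$, which is true for all of (1). Let $y=\ln s$, and let $f(y,b)\ge0$ be the impact-parameter profile of a planar absorptive part. We take $f$ to be nonincreasing in $b$ and to have Regge behavior,

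$$\int d^2b\;f(y,b)\,I_0(b\sqrt t)=e^{\,y\alpha(t)+o(y)},\qquad 0\le t<T. \tag{19}$$

Factorization states that the profiles for $i\bar j$, $i\bar i$ and $j\bar j$ exchange obey

$$f_{ij}^2=f_{ii}\,f_{jj}. \tag{20}$$

We need this only up to factors $e^{o(y)}$ at fixed $b/y$.

Under these assumptions $v=d\alpha(M^2)/dM$ increases from $0$ to $\infty$ as $M$ runs from $0$ to $\sqrt T$. We can therefore use $v$ as a parameter along the trajectory. Appendix B shows that

$$f(y,vy)=e^{-yL(v)+o(y)},\qquad L(v)=\max_M\left[vM-\alpha(M^2)\right]. \tag{21}$$

Consequently (20) is equivalent to

$$2L_{ij}(v)=L_{ii}(v)+L_{jj}(v). \tag{22}$$

Both $M=L'$ and $J=vL'-L$ are linear in $L$. Masses and spins are thus additive *at equal values of $dJ/dM$*:

$$2M_{ij}(v)=M_{ii}(v)+M_{jj}(v),\qquad 2J_{ij}(v)=J_{ii}(v)+J_{jj}(v). \tag{23}$$

This determines the whole $i\bar j$ trajectory from the other two.

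As $v\to0$ we have $J\to\alpha(0)$ and $M/v\to1/(2\alpha'(0))$. As $v\to\infty$ we have $J\to\alpha(T^-)$ and $M\to\sqrt T$. Hence each of the four quantities

$$\alpha(0),\qquad 1/\alpha'(0),\qquad \sqrt T,\qquad \alpha(T^-) \tag{24}$$

takes, for $i\bar j$, the mean of its values for $i\bar i$ and $j\bar j$. The first two are the known relations. The last two now hold independently of the functional form.

### 3.2 The exponent

Suppose the three trajectories have the form (1) with common $\gamma$ and $\nu$, as in [3]. Then $1/\alpha'(0)=T^{1-\nu}/(\gamma\nu)$. By (24), both $x=\sqrt T$ and $x^{2-2\nu}$ must be additive.

For $\nu<1/2$ the second is a strictly convex function of the first, and this forces $T_{ii}=T_{jj}$. *As soon as two flavors have different thresholds, $\nu=1/2$.*

Conversely, the square root $\alpha=N-\gamma\sqrt{T-t}$ has

$$L(v)=\sqrt T\,\sqrt{\gamma^2+v^2}-N. \tag{25}$$

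At fixed $\gamma$ this is linear in $\sqrt T$ and $N$. The trajectories of [3], on which additivity was imposed only at $t=0$, therefore satisfy (22) for all $v$.

### 3.3 Universality of $\gamma$

We now leave the family (1). Call a trajectory *terminating* if it obeys (A) and (B) with $N=\alpha(T^-)$.

For such a trajectory $g=(N-\alpha)^2$ is concave and decreases to zero at $T$. Hence $\alpha'=-g'/(2\sqrt g)$ diverges there, as Section 3.1 requires. Concavity also gives $g(0)+Tg'(0)\ge0$, that is,

$$\Delta\equiv\alpha(T^-)-\alpha(0)-2T\alpha'(0)\ge0. \tag{26}$$

Equality requires $g$ to be linear, so $\Delta=0$ only for the square root.

Define $\Gamma=2\sqrt T\,\alpha'(0)$, which equals $\gamma$ for a square root. Put $x=\sqrt T$ and $w=1/\alpha'(0)$, and combine (24) with the identity

$$\frac{x_1^2}{w_1}+\frac{x_2^2}{w_2}-\frac{(x_1+x_2)^2}{w_1+w_2}=\frac{w_1w_2}{w_1+w_2}\left(\frac{x_1}{w_1}-\frac{x_2}{w_2}\right)^2.$$

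The result is

$$\Delta_{ij}=\frac{\Delta_{ii}+\Delta_{jj}}2+\frac{(\Gamma_{ii}-\Gamma_{jj})^2}{4\left[\alpha'_{ii}(0)+\alpha'_{jj}(0)\right]}. \tag{27}$$

Every term on the right is nonnegative. *Among terminating trajectories, the $i\bar j$ trajectory is a square root if and only if the $i\bar i$ and $j\bar j$ trajectories are square roots with the same $\gamma$.*

In particular, if the $K^*$, $D^*$ and $B^*$ trajectories are square roots, so are all ten vector trajectories, with a single $\gamma$. The flavor independence of $\gamma$ need not be assumed separately.

## 4 Trajectory parameters and spectroscopy

The numbers in this section follow from the closed formulas of Section 2, evaluated at the central values of the inputs.

### 4.1 The $\rho$ trajectory

We use the inputs of [3]: $\alpha(0)=0.55$, $M_\rho=769.0$ MeV and $M_{\rho_3}=1688.8$ MeV. They give $\gamma_*=3.65\ {\rm GeV}^{-1}$, $\sqrt{T_*}=2.46$ GeV and $N_*=9.53$.

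For every trajectory obeying (A) and (C), Eqs. (2) and (12) give

$$2124\le M_{\rho_5}\le2156\ {\rm MeV},\qquad 2.46\le\sqrt T\le4.52\ {\rm GeV}. \tag{28}$$

Table I shows the bounds that follow when (C) is replaced by (B).

| $N$ | largest $\sqrt T$ (GeV) | $M_{\rho_5}$ for $T=T_*$ (MeV) |
|---|---|---|
| 9.53 | 2.46 | 2124 |
| 12 | 2.66 | 2112–2138 |
| 20 | 3.09 | 2092–2151 |
| no bound | 4.52 | 2064–2156 |

**Table I.** Optimal bounds for the $\rho$ trajectory, from Eqs. (9), (10), (15) and (16).

### 4.2 Strange and charmed mesons

Spin-3 states are now known for charmed mesons and charmonium [15]. If we assume in addition that the vector and tensor trajectories coincide (exchange degeneracy), the states with $J=1,2,3$ fix the fit without any use of an intercept or a universal $\gamma$. Table II gives the results under (A) and (C).

| | $M_1,\ M_2,\ M_3$ | $N_*$ | $\sqrt T$ (GeV) | $M_4$, this work | $M_4$, ref. [3] | $M_4$, ref. [15] |
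|---|---|---|---|---|---|---|
| $K^*$ | **895.6, 1432.4, 1779** | 10.6 | 2.68–4.73 | 2035–2040 | $2026\pm20$ | $2048^{+8}_{-9}$ |
| $D^*$ | **2006.9, 2461.1, 2763.1** | 5.99 | 3.11–4.50 | 2960–2983 | $3010\pm22$ | |
| $J/\psi$ | **3096.9, 3556.2, 3842.7** | 4.76 | 4.03–5.15 | 3994–4040 | $4092\pm39$ | |

**Table II.** Bounds from Eqs. (12) and (13). Masses are in MeV, with inputs in boldface. The error on $M_3$ shifts the three $M_4$ intervals by about 21, 9 and 1 MeV, respectively.

### 4.3 Discussion of the results

i) *Masses.* No form obeying (A) and (C) can raise the next state in (28) or Table II by more than about 1.5% above the square-root value, and none can lower it. The $K_4^*$ interval agrees with experiment within the errors.

The bound of [7, 8] would give $M_4\le2126$, $3065$ and $4129$ MeV for the rows of Table II. Our limits are tighter, but they rest on (A), which those works do not assume.

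ii) *Thresholds.* By (12), the relative uncertainty of $T$ is less than $3(T_*-t_0)/T_*$. This is small when the lowest input is already close to threshold, as in a heavy-quark system. For light mesons it is not small, so the conjecture of [3] on thresholds fails there. The same inputs allow the $\rho$ trajectory to carry states up to 4.5 GeV, well beyond the limit of 3.2 GeV proposed in [3].

iii) *Maximal spin.* The fit gives no upper limit on the spin, but it does give the optimal lower one. With the inputs above, every $\rho$ trajectory obeying (A) and (C) reaches $J=9$.

iv) *The $\rho_5(2350)$.* This unconfirmed state is listed at $2330\pm35$ MeV [15], above the interval (28). Convexity alone gives $M_{\rho_5}\le2261$ MeV for any intercept. If the listed mass is confirmed, no trajectory obeying (A) can accommodate it below threshold. Widths would then have to be included, as in Section 2.4.

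## 5 Summary and Conclusions

We have replaced the square-root ansatz by the general form (3) and the exact relation (6). The square-root fit measures the mean real part of the trajectory along its cut. It is extremal, and its error is bounded optimally by (2). For three states we found all allowed thresholds and terminal spins in closed form, and Eq. (4) gives the corresponding test for any number of states.

Planar factorization makes the Legendre transforms of the trajectories additive. This selects $\nu=1/2$ in the family (1) and ties the square-root form to a flavor-independent $\gamma$.

Conditions (A)–(C) and factorization are assumptions, and we have not derived them from QCD. Factorization alone does not fix the shape, since any family $\alpha=a+\lambda F(t/\lambda^2)$ with additive $a$ and $\lambda$ satisfies (22). The numerical bounds also neglect widths. Within these assumptions, the bounds of Section 2 are the best that the inputs allow.

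## Appendix A. Derivation of the bounds

A function $f$ obeying (A) has the Nevanlinna representation [9], which we write as

$$f[t,t']=\beta+\int_{[T,\infty)}\frac{d\mu(s)}{(s-t)(s-t')},\qquad \beta\ge0,\quad\mu\ge0. \tag{A.1}$$

Taking further divided differences gives, for $t<T$,

$$f[t_0,t_1,t_2]=\int\frac{d\mu(s)}{\Pi(s)},\qquad 0\le f[t_0,t_1,t_2,t]\le\frac{f[t_0,t_1,t_2]}{T-t}. \tag{A.2}$$

**Comparison with a fractional-linear function.** Let $\psi(t)=f[t_0,t]$. By (A.1) it is positive and nondecreasing, and the Schwarz inequality gives $2\psi'^2\le\psi\psi''$. Hence $u=1/\psi$ is positive, nonincreasing and concave on $(-\infty,T)$.

Let $h$ be the chord of $u$ through $t_1$ and $t_2$. It lies above $u$ outside $[t_1,t_2]$ and below $u$ inside, and it is positive on $(-\infty,T)$. The function $\hat f=f(t_0)+(t-t_0)/h(t)$ is the fractional-linear function through the three points. It is finite and increasing below $T$, and

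$$f-\hat f=\frac{(t-t_0)(h-u)}{uh},\qquad\text{so that}\qquad \Pi(t)\,\big(f(t)-\hat f(t)\big)\ge0. \tag{A.3}$$

**Equations (3) and (4).** Let $g=(N-\alpha)^2$. Then $-g$ obeys (A), and $g$ decreases to a limit $a\ge0$ at $T$. Apply (A.1) to $-g$ and let $t'\to T$. By monotone convergence,

$$\frac{g(t)}{T-t}=\beta+\frac a{T-t}+\int\frac{d\mu(s)}{(s-T)(s-t)}.$$

With $z=T/s$ this is (3). The first two terms are the weights at $z=0$ and $z=1$.

Conversely, $(T-t)/(1-zt/T)$ has nonpositive imaginary part in the upper half-plane for $0\le z\le1$. So does its integral $g$. Therefore $N-\sqrt g$ obeys (A) and (B) unless it is constant.

Next, $c_m$ is the $n$-th divided difference of $\tau^{n-m}\gamma^2$ in the variable $\tau=t/T$. Inserting (3) gives

$$c_m=\int_0^1\frac{z^m\,d\rho(z)}{\prod_k(1-z\tau_k)}.$$

The denominator is positive. The linear map from the values $\gamma^2(t_k)$ to the $c_m$ is invertible, being a Vandermonde matrix times a diagonal one. Thus a trajectory exists exactly when $c_0,\dots,c_n$ are the moments of a positive measure on $[0,1]$. The conditions stated after (4) are the classical necessary and sufficient conditions for this [11].

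**Equations (9), (10) and the upper bound in (2).** Apply (A.3) to $f=\alpha$. Since $\kappa>0$, we have $\hat\alpha=J_p+B/(T_\infty-t)$ with $B>0$ and a pole $T_\infty\ge T$.

Its divided differences give $T_\infty=t_2+\alpha[t_0,t_1]/\kappa$ and $\hat\alpha=Q+\kappa\Pi/(T_\infty-t)$. Together with (A.3) this proves the left side of (10). The right side is (A.2).

For $J>J_2$ it follows that $M_J^2\le\hat t(J)$, where $\hat t(J)=T_\infty-B/(J-J_p)$ is the inverse of $\hat\alpha$. The functions $\hat t$ and $M_*^2$ agree at $J_0,J_1,J_2$. Therefore

$$\frac{B}{(J_0-J_p)(J_1-J_p)}=\frac{2N_*-J_0-J_1}{\gamma_*^2},\qquad \frac{B}{\prod_k(J_k-J_p)}=\frac1{\gamma_*^2}.$$

Dividing these gives $J_2-J_p=2N_*-J_0-J_1$. Then $T_\infty=t_0+B/(J_0-J_p)$ takes the value (9). Newton's formula gives

$$\hat t(J)-M_*^2(J)=\frac{(J-J_0)(J-J_1)(J-J_2)}{\gamma_*^2\,(J-J_p)},$$

which is the right side of (2).

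**Optimality of (2).** Consider

$$\alpha=C_0+C_1\ln\frac{T+\delta-t}{T-t},\qquad C_1>0.$$

This trajectory obeys (A) and (C). For it, $t_2+\alpha[t_0,t_1]/\kappa=\langle s\rangle$ lies in $(T,T+\delta)$ and is continuous in $T$. For small $\delta$, some $T\in[T_\infty-\delta,T_\infty]$ therefore makes $\langle s\rangle$ equal to the required $T_\infty$. The constants $C_0$ and $C_1$ then fit all three points. As $\delta\to0$ the band (10) closes on $\hat\alpha$, so the upper bound in (2) is approached.

**Equation (11).** By (5) and (A.2), the number $2\kappa(N-N_*)=(-g)[t_0,t_1,t_2]$ is nonnegative. It vanishes only if the measure of $-g$ vanishes, that is, if $g$ is linear.

Up to a constant, $(N_*-\alpha)^2$ is the difference of $2(N-N_*)\alpha$ and $-g$. By (A.2), the third divided difference of each lies between $0$ and $2\kappa(N-N_*)/(T-t)$. This proves the bound on $R$.

**Equations (15) and (16).** The fractional-linear function through the three values of $g$ is $g_+$. Equation (A.3), applied to $-g$, gives $0<g\le g_+$ on $(t_2,T)$. This proves $T\le T_N$ and the left side of (16).

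Conversely, let $N\ge N_*$, so that $h_N$ is nonincreasing by (5). The function $t-t_0-(N-J_0)^2h_N(t)$ is increasing and is negative at $t_2$. Its zero $T_N$ therefore exceeds $t_2$, and $h_N>0$ up to $T_N$. So $g_+$ is a decreasing fractional-linear function, finite and positive for $t<T_N$. Hence $N-\sqrt{g_+}$ obeys (A) and (B) for every $T\le T_N$.

Finally, the function $\gamma^2(t)$ in (3) either is constant, in which case $g=g_-$, or obeys (A). In the second case (A.3) gives $\gamma^2\ge m$ for $t_2<t<T$, which is the right side of (16).

It also gives $m\ge\gamma^2>0$ for $t<t_0$. Since $m$ is increasing and finite below $T$, it must be $m_0+m_1/(s_1-t)$ with $m_0,m_1\ge0$ and $s_1\ge T$. This has the form (3), so $N-\sqrt{g_-}$ is an allowed trajectory. The reversal of (16) for $\Pi<0$ is contained in (A.3).

## Appendix B. The impact-parameter profile

We derive (21) by the Gärtner–Ellis argument [12], using the monotonicity of $f$ to obtain a pointwise statement. Denote the integral (19) at $t=M^2$ by

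$$Z(M)=\int d^2b\;f\,e^{Mb_x}.$$

For the upper bound, consider the unit disc centered at $(vy-1,0)$, with $v>0$ and $y$ large. On it $f\ge f(y,vy)$ and $b_x\ge vy-2$. Thus

$$Z(M)\ge\pi f(y,vy)\,e^{M(vy-2)}.$$

Optimizing over $M$ gives $\limsup y^{-1}\ln f(y,vy)\le-L(v)$.

For the lower bound, take $v'>v$ and $0<\delta<v'-v$. Choose $M$ so that $d\alpha(M^2)/dM=v'$. In the probability distribution $fe^{Mb_x}/Z(M)$, Eq. (19) shows that for small $\mathbf k$ the mean of $e^{\mathbf k\cdot\mathbf b}$ is

$$\exp\left[y\big(k_xv'+O(k^2)\big)+o(y)\right].$$

Apply Markov's inequality with small $\mathbf k$ along each of the four coordinate directions. It shows that the square of half-side $\delta y$ centered at $(v'y,0)$ carries probability tending to one.

On this square $f\le f(y,vy)$. For large $y$, therefore,

$$\tfrac12Z(M)\le4\delta^2y^2\,f(y,vy)\,e^{M(v'+\delta)y}.$$

Hence $\liminf y^{-1}\ln f(y,vy)\ge-L(v')-M\delta$. Letting $\delta\to0$ and then $v'\to v$ proves (21).
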